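\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathbf{Lip}}
\newcommand{\Li}{\mathbf{L}^\infty}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}[2]{\mathopen]#1,#2\mathclose[}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{A Sharp Attainability Criterion for Space Dependent\\
Conservation Laws and Hamilton-Jacobi Equations}}
\author{Claude}
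\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let the flux $H$ of a scalar conservation law be $\Ck{1,1}$, convex in the unknown, and dependent on space and time. We prove that a profile is attainable at a given time if and only if the feet of its backward characteristics are ordered and the characteristics issuing from its discontinuities minimize the action. For an autonomous coercive flux, the second condition is redundant exactly up to a critical time, which is infinite if and only if $\min_u H(x,u)$ is constant. After that time, some discontinuous profile always has a unique initial datum. We also describe the inverse designs of the corresponding Hamilton-Jacobi equations in every dimension. This description fails without convexity, and it fails in $\Ck{1,\alpha}$ for all $\alpha<1$. In dimension at least two, a homogeneous Tonelli Hamiltonian admits a local attainability criterion only if it is quadratic.
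\end{abstract}

\section{Introduction}

We identify the profiles that a space dependent conservation law can reach at a prescribed time, by a local condition read directly on the profile. For Hamilton-Jacobi equations in any dimension, we describe all the initial data leading to a given profile.

Fix $T>0$. We deal with
\begin{equation}\label{HJ}\tag{\textbf{HJ}}
\partial_tU+H(t,x,\nabla U)=0\quad\text{in }\oo{0}{T}\times\R^n,\qquad U(0)=U_o,
\end{equation}
and, when $n=1$, with the equation for $u=\partial_xU$,
\begin{equation}\label{CL}\tag{\textbf{CL}}
\partial_tu+\partial_x\bigl(H(t,x,u)\bigr)=0\quad\text{in }\oo{0}{T}\times\R,\qquad u(0)=u_o.
\end{equation}
Write $U(T)=S^{HJ}_TU_o$ and $u(T)=S^{CL}_Tu_o$. The \emph{inverse designs} of $W\in\Lip(\R^n)$ and of $w\in\Li(\R)$ are
\[
I^{HJ}_T(W)=\{U_o\in\Lip(\R^n): S^{HJ}_TU_o=W\},\qquad
I^{CL}_T(w)=\{u_o\in\Li(\R): S^{CL}_Tu_o=w\}.
\]
A profile is \emph{attainable} if its inverse design is not empty.

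For a strongly convex flux $H=H(u)$, three facts are known from~\cite{CP}; see~\cite{CPloc} for a localized theory. First, $w$ is attainable if and only if Oleinik's condition holds, that is, the foot $\pi_w(x)=x-TH'(w(x))$ of the backward characteristic is nondecreasing in $x$. Second, every attainable profile is reached by a time reversible solution. Third, a nonempty $I^{CL}_T(w)$ is a singleton exactly when $w$ is continuous. Homogeneous Hamiltonians in several dimensions are treated in~\cite{EZ,EZ2}, by means of the backward solutions of~\cite{BCJS}.

The work closest to ours is that of Colombo, Perrollaz and Sylla~\cite{CPS}. They take $n=1$ and an autonomous $H\in\Ck3$, independent of $x$ for large $|x|$, such that $\partial_pH(x,\cdot)$ is an increasing diffeomorphism of $\R$. Their Theorem~3.3 describes the inverse designs. Their Theorem~3.2 characterizes attainability through the maximizers of the variational problem that defines the backward solution, and shows that the monotonicity of $\pi_w$ is necessary. Their Theorem~4.1 gives one flux for which the second and third facts fail. Cannarsa, Cheng and Hong~\cite{CCH} give a related attainability test for Tonelli Hamiltonians on compact manifolds. Both tests are global: they require solving a backward problem for the given profile. Criteria made of Oleinik inequalities and pointwise constraints are known when the space dependence consists of a single discontinuity~\cite{AC,AT1}. We are not aware of one for a general smooth dependence.

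Our assumptions are the following.
\begin{description}
\item[(R) Regularity.] For every $R>0$, on $[0,T]\times\R^n\times\{|p|\le R\}$ the functions $H$, $\partial_xH$, $\partial_pH$ are bounded and uniformly continuous, and the last two are Lipschitz in $(x,p)$, uniformly in $t$.
\item[(B) Bounded momenta.] For every $R\ge0$ there is $\rho(R)\ge R$ such that any solution of
\begin{equation}\label{HS}\tag{\textbf{HS}}
\dot q=\partial_pH(t,q,p),\qquad \dot p=-\partial_xH(t,q,p)
\end{equation}
with $|p|\le R$ at some time has $|p|\le\rho(R)$ at all times in $[0,T]$.
\item[(C) Convexity.] For all $(t,x)$, the map $p\mapsto H(t,x,p)$ is convex.
\end{description}
Condition (B) holds if $|\partial_xH|\le C(1+|p|)$. By conservation of energy, it also holds if $H$ is autonomous, satisfies (R) and is coercive in $p$ uniformly in $x$. Hence all the Hamiltonians of~\cite{CPS} are included. We do not require strict convexity, coercivity, or homogeneity at infinity.

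The main result, Theorem~\ref{th:main}, is the exact form of Oleinik's criterion in this class. Besides the monotonicity of $\pi_w$, one needs a pointwise constraint at the discontinuities of $w$, and nothing else. Theorems~\ref{th:dich} and~\ref{th:time} determine when this constraint can be omitted. They show that the phenomenon in~\cite[Theorem~4.1]{CPS} occurs for every flux and every time for which it cannot. Theorem~\ref{th:design} extends~\cite[Theorem~3.3]{CPS} to the class (R), (B), (C) in every dimension.

We then examine the limits of these results. Convexity is necessary in Theorem~\ref{th:design}, and Lipschitz derivatives cannot be replaced by H\"older ones. For $n\ge2$, Esteve and Zuazua~\cite[Theorem~2.2]{EZ} found a local criterion for quadratic Hamiltonians and left the other convex ones unsettled. Theorem~\ref{th:local} shows that no other Hamiltonian in their class admits one. We do not characterize attainable sets for nonconvex fluxes; see~\cite{ADM} for partial results on that problem.

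Section~\ref{sec:not} fixes the notation. The results are stated in Sections~\ref{sec:ext}, \ref{sec:pec} and~\ref{sec:sharp}, and proved in Section~\ref{sec:proofs}.

\section{Notations and Definitions}\label{sec:not}

A \emph{solution} of~\eqref{HJ} is a viscosity solution in $\Lip([0,T]\times\R^n)$. Under (R), solutions obey the comparison principle and are stable under locally uniform limits~\cite{BCD,Ishii}. Their existence under (R), (B), (C) is part of Lemma~\ref{lem:LO}. For $n=1$ we define $S^{CL}_T\partial_xU_o=\partial_xS^{HJ}_TU_o$. For the fluxes of~\cite{CPS} this is the entropy solution, by~\cite[Theorem~2.20]{CPSwp}. Since $S^{HJ}_T$ commutes with adding constants, differentiation maps $I^{HJ}_T(W)$ bijectively onto $I^{CL}_T(W')$.

The \emph{backward solution} with final datum $W$ is $U^-(t,x)=-\check U(T-t,x)$, where $\check U$ solves~\eqref{HJ} with Hamiltonian $H(T-t,x,-p)$ and datum $-W$. We set
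\[
U_o^*=U^-(0).
\]
A solution $U$ is \emph{reversible} if it coincides on $[0,T]\times\R^n$ with the backward solution having final datum $U(T)$.

A \emph{ray} is a solution $(q,p)$ of~\eqref{HS} on $[0,T]$. It \emph{joins} $q(0)$ to $q(T)$, and $p$ is its \emph{momentum}. By (R) and (B), a datum at any time determines a unique ray, in a locally Lipschitz way. Let $L(t,x,v)=\sup_p\,(p\cdot v-H(t,x,p))\in\R\cup\{+\infty\}$. The \emph{action} of a ray is
\[
\cA(q)=\int_0^TL(t,q,\dot q)\dd t=\int_0^T\bigl(p\cdot\dot q-H(t,q,p)\bigr)\dd t .
\]
For the ray with final datum $(q(T),p(T))=(x,\bar p)$ we write
\[
Y(x,\bar p)=q(0),\qquad A(x,\bar p)=\cA(q).
\]
Note that $Y(x,\bar p)-x$ is bounded as long as $\bar p$ is.

\begin{definition}
A ray is \emph{minimal} if no ray joining the same two points has smaller action. The set of the final data of minimal rays is denoted by $\cM_T$.
\end{definition}

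Thus $\cM_T$ is computed from~\eqref{HS} alone and does not depend on any profile.

Given $W\in\Lip(\R^n)$, let $\cD_W$ be the set where $W$ is differentiable, let $w=\nabla W$, and put
\[
\pi_w(x)=Y\bigl(x,w(x)\bigr),\qquad x\in\cD_W .
\]
Any $w\in\Li(\R)$ is identified with the derivative of a primitive $W$. We call $\pi_w$ nondecreasing if it is so on a set of full measure. Without strict convexity, attainable profiles need not have traces, so we use the set of essential cluster values
\[
\Gamma_w(x)=\bigl\{p\in\R:\ \{s:|s-x|+|w(s)-p|<\eps\}\text{ has positive measure for all }\eps>0\bigr\}.
\]
It is nonempty, its graph is closed, and it contains $w(x)$ for a.e.\ $x$. We say that $w$ is \emph{continuous at $x$} if $\Gamma_w(x)$ is a singleton. When the traces exist, $\Gamma_w(x)=\{w(x-),w(x+)\}$.

\section{Extensions to General Convex Hamiltonians}\label{sec:ext}

We begin with the part of the theory that holds in every dimension.

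\begin{theorem}\label{th:design}
Let $n\ge1$, let $H$ satisfy {\rm(R), (B), (C)} and let $W\in\Lip(\R^n)$. The following are equivalent:
\begin{enumerate}[\bf(1)]
\item $U_o^*\in I^{HJ}_T(W)$.
\item $W$ is attainable.
\item $U_o^*(\pi_w(x))=W(x)-A(x,w(x))$ for a.e.\ $x$.
\end{enumerate}
In this case
\[
I^{HJ}_T(W)=\Bigl\{U_o\in\Lip(\R^n):\ U_o\ge U_o^*\text{ on }\R^n,\ \ U_o=U_o^*\text{ on }\overline{\pi_w(\cD_W)}\Bigr\}.
\]
In particular, $I^{HJ}_T(W)$ is a closed convex cone whose vertex and least element is $U_o^*$.
\end{theorem}

The proof, in \S\,\ref{ss:design}, is the duality argument of~\cite{EZ,CPS,CCH}. What has to be supplied is a theory of backward characteristics that does not rely on semiconcavity.

In one dimension, $U_o^*$ can be eliminated from the test.

\begin{theorem}\label{th:main}
Let $n=1$, let $H$ satisfy {\rm(R), (B), (C)} and let $w\in\Li(\R)$. The following are equivalent:
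\begin{enumerate}[\bf(1)]
\item $w$ is attainable.
\item $\pi_w$ is nondecreasing and $(x,w(x))\in\cM_T$ for a.e.\ $x$.
\item $\pi_w$ is nondecreasing and $\{x\}\times\Gamma_w(x)\subset\cM_T$ at every discontinuity point $x$ of $w$.
\end{enumerate}
\end{theorem}

Hence a continuous profile is attainable if and only if $\pi_w$ is nondecreasing, for every flux in the class and every $T$. At a jump, one only has to check in addition that the two extremal backward characteristics are minimal. Moreover, attainability is local: if $w$ agrees near each point with some attainable profile, then $w$ is attainable.

The criterion yields a parametrization of the attainable set, which applies to all the fluxes of~\cite{CPS}.

\begin{corollary}\label{cor:param}
In the setting of Theorem~\ref{th:main}, let $\partial_pH(t,x,p)$ be strictly increasing in $p$ and tend to $\pm\infty$ as $p\to\pm\infty$, uniformly in $(t,x)$. Then, up to equality a.e., $w\mapsto\pi_w$ is a bijection from the attainable set onto the set of nondecreasing maps $\pi\colon\R\to\R$ such that $\pi(x)-x$ is bounded.
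\end{corollary}

Both statements are proved in \S\,\ref{ss:main}.

\section{Onset of the Peculiarities of the \texorpdfstring{$x$}{x}-Dependent Case}\label{sec:pec}

Oleinik's criterion and the existence of reversible solutions stand or fall together.

\begin{theorem}\label{th:dich}
Let $n=1$ and let $H$ satisfy {\rm(R), (B), (C)}. The following are equivalent:
\begin{enumerate}[\bf(1)]
\item For every $x$, the map $p\mapsto Y(x,p)$ is nonincreasing.
\item $\cM_T=\R^2$.
\item Every $w\in\Li(\R)$ with $\pi_w$ nondecreasing is attainable.
\item Every attainable profile is reached by a reversible solution.
\end{enumerate}
If they fail, there is a discontinuous $w$ such that $I^{CL}_T(w)$ is a singleton and the solution reaching $w$ is not reversible.
\end{theorem}

For autonomous fluxes, the alternative is decided by a critical time.

\begin{theorem}\label{th:time}
Let $n=1$. Let $H=H(x,p)$ satisfy {\rm(R), (C)} and tend to $+\infty$ as $|p|\to+\infty$, uniformly in $x$. There is $T_*\in\mathopen]0,+\infty]$ such that:
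\begin{enumerate}[\bf(i)]
\item The conditions of Theorem~\ref{th:dich} hold if and only if $T\le T_*$.
\item $T_*=+\infty$ if and only if $m(x)=\min_pH(x,p)$ is constant.
\item If $H$ is strictly convex in $p$ and $T<T_*$, then a nonempty $I^{CL}_T(w)$ is a singleton if and only if $w$ is continuous.
\end{enumerate}
\end{theorem}

See \S\,\ref{ss:dich} for the proofs. We apply the result to the two fluxes discussed in~\cite{CPS}.

The traffic flux $V(x)\,u\,(1-u/R(x))$ becomes convex under $u\mapsto-u$. The three facts of the homogeneous theory hold for it at all times if and only if the capacity $V(x)R(x)/4$ of the road is constant.

The flux of~\cite[Theorem~4.1]{CPS} is $p^2/2+g(x)$ with $g(x)=1-(1-x^2)_+^4$. Here $g''\le g''(0)=8$. The derivative $\eta$ of a ray with respect to its final momentum solves $\ddot\eta+g''(q)\eta=0$, $\eta(T)=0$, $\dot\eta(T)=1$. By Sturm's comparison theorem, $\partial_pY=\eta(0)\le0$ for $T\le\pi/\sqrt8$. On the other hand, $\partial_pY(0,0)=-\sin(\sqrt8\,T)/\sqrt8$. Hence $T_*=\pi/(2\sqrt2)$. This is the time found in~\cite{CPS} for one particular solution, and by~(iii) it cannot be lowered by choosing another.

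\section{Sharpness of the Assumptions}\label{sec:sharp}

The backward solution makes sense without convexity, so one may ask whether Theorem~\ref{th:design} needs (C). It does: nonconvexity at a single point is enough to make it fail.

\begin{theorem}\label{th:cvx}
Let $n\ge1$, let $H$ satisfy {\rm(R)}, and suppose that $h=H(0,x_o,\cdot)$ is not convex for some $x_o$. For every sufficiently small horizon $\tau>0$ there is $W$ such that $I^{HJ}_\tau(W)\neq\emptyset$ and $U_o^*$ exists but is not the least element of $I^{HJ}_\tau(W)$. If $h$ is not concave either, $W$ can be chosen so that $U_o^*\notin I^{HJ}_\tau(W)$.
\end{theorem}

In particular, for $H=H(p)$ satisfying (R), conditions (1) and (2) of Theorem~\ref{th:design} are equivalent for all $T$ and $W$ if and only if $H$ is convex or concave. (The concave case reduces to the convex one by $U\mapsto-U$.)

The regularity in (R) is optimal on the H\"older scale. For discontinuous fluxes, nonconvex inverse designs were found in~\cite{AT2}.

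\begin{proposition}\label{prop:holder}
Let $0<\alpha<1$. Let $G\colon\R\to\R$ be even, smooth and nondecreasing on $\oo{0}{+\infty}$, equal to $|x|^{1+\alpha}$ on $[-1,1]$ and constant for $|x|\ge2$. For $H=p^2/2-G(x)$ and any $T>0$, there is $W$ such that $I^{HJ}_T(W)$ is not convex.
\end{proposition}

Finally, the restriction $n=1$ in Theorem~\ref{th:main} cannot be removed. Call $W\in\Lip(\R^n)$ \emph{locally attainable} if it agrees near each point with some attainable profile.

\begin{theorem}\label{th:local}
Let $n\ge2$ and $T>0$. Let $H=H(p)$ be of class $\Ck2$ and superlinear, with positive definite Hessian. Every locally attainable profile is attainable if and only if $H$ is a polynomial of degree two.
\end{theorem}

So, for nonquadratic $H$, no differential inequality characterizes the attainable set. The obstruction is the one met in optimal transport by Ma, Trudinger and Wang~\cite{MTW} and by Loeper~\cite{Loeper}. The results of this section are proved in \S\S\,\ref{ss:cvx}--\ref{ss:local}.

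\section{Proofs}\label{sec:proofs}

In \S\S\,\ref{ss:design}--\ref{ss:dich}, $H$ satisfies (R), (B), (C). We denote by $D^-$ and $D^+$ the sub- and superdifferential in $x$.

\subsection{Proof of Theorem~\ref{th:design}}\label{ss:design}

As in weak KAM theory~\cite{Fathi}, a Lipschitz curve $\gamma\colon[s,t]\to\R^n$ is \emph{calibrated} by $U$ if equality holds in
\begin{equation}\label{eq:dom}
U(t,\gamma(t))-U(s,\gamma(s))\le\int_s^tL(\sigma,\gamma,\dot\gamma)\dd\sigma .
\end{equation}

\begin{lemma}\label{lem:LO}
Let $U_o$ be $R$-Lipschitz. Then~\eqref{HJ} has a unique solution $U$, each $U(t)$ is $(\rho(R)+1)$-Lipschitz, and:
\begin{enumerate}[\rm(i)]
\item Inequality~\eqref{eq:dom} holds for every Lipschitz curve.
\item Every $x$ is the end point of a ray that is calibrated and whose datum $(q(0),p(0))$ lies in the closure of the graph of $D^-U_o$. If $\bar p\in D^-U(T,x)$, the ray with final datum $(x,\bar p)$ has both properties.
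\item If $D^-U(T,x)\ne\emptyset$, exactly one calibrated curve defined on $[0,T]$ ends at $x$.
\end{enumerate}
The same holds with any subinterval in place of $[0,T]$.
\end{lemma}

\begin{proof}
Put $r=\rho(R)+1$ and let $\chi$ be a smooth cutoff equal to $1$ for $|p|\le r+2$. By (R) and (C), the function
\[
\chi(p)H(t,x,p)+\Lambda\bigl(|p|^2-(r+1)^2\bigr)_+
\]
is convex in $p$ if $\Lambda$ is large. Extend it constantly in time outside $[0,T]$, mollify it in all variables and add $\eps|p|^2$. We obtain smooth Hamiltonians $H_\eps$, uniformly convex in $p$ and equal to a quadratic polynomial in $p$ alone for large $|p|$. Together with their first derivatives in $(x,p)$, they converge to $H$ uniformly on $\{|p|\le r\}$.

For such Hamiltonians the following is classical~\cite[Chapter~6]{CS}. The function $U_\eps(t,x)=\min_{\gamma(t)=x}\{U_o(\gamma(0))+\int_0^tL_\eps\}$ is a locally Lipschitz viscosity solution with datum $U_o$. Each minimizer is the first component of a solution $(q_\eps,p_\eps)$ of the Hamiltonian system of $H_\eps$, and
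\[
p_\eps(0)\in D^-U_o(q_\eps(0)),\qquad p_\eps(t)\in D^+U_\eps(t,x).
\]
In particular $|p_\eps(0)|\le R$. Compare $(q_\eps,p_\eps)$ with the ray of $H$ having the same initial datum. By Gronwall's lemma, their distance tends to $0$ with $\eps$, uniformly over all minimizers. So $|p_\eps|\le r$ for small $\eps$. Thus $U_\eps(t)$ is $r$-Lipschitz, and the equation bounds $\partial_tU_\eps$. By compactness, stability and uniqueness, $U_\eps$ converges locally uniformly to the solution $U$ of~\eqref{HJ}. Passing to the limit along a subsequence in
\[
U_\eps(T,q_\eps(T))=U_o(q_\eps(0))+\int_0^T(p_\eps\cdot\dot q_\eps-H_\eps)\dd t
\]
gives the first part of (ii).

If $\bar p\in D^-U(T,x)$, there is $\varphi\in\Ck1$ with $\nabla\varphi(x)=\bar p$ such that $U(T)-\varphi$ has a strict local minimum at $x$. Then $U_\eps(T)-\varphi$ has a local minimum at some $x_\eps\to x$. For a minimizer ending at $x_\eps$, the supergradient $p_\eps(T)$ must equal the subgradient $\nabla\varphi(x_\eps)$. The limit ray therefore has final datum $(x,\bar p)$, which completes (ii).

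For (i), recall that $U$ solves the equation a.e. By Jensen's inequality and (R), its mollifications satisfy $\partial_tU^\delta+H(t,x,\nabla U^\delta)\le o(1)$. Hence $\frac{\mathrm d}{\mathrm dt}U^\delta(t,\gamma)\le L(t,\gamma,\dot\gamma)+o(1)$. Integrate and let $\delta\to0$.

These arguments apply on any subinterval. For (iii), let $\bar p\in D^-U(T,x)$, let $q$ be the ray with final datum $(x,\bar p)$, and let $\gamma$ be a calibrated curve ending at $x$. Fix $t<T$ and let $\hat U$ be the solution on $[t,T]$ with $\hat U(t)=U(t)+|\cdot-\gamma(t)|$. Then $\hat U\ge U$, while (i) applied to $\hat U$ and $\gamma$ gives $\hat U(T,x)\le U(T,x)$. Hence $\bar p\in D^-\hat U(T,x)$. By (ii), $q$ is calibrated on $[t,T]$ by both $U$ and $\hat U$. So $\hat U(t,q(t))=U(t,q(t))$, that is, $q(t)=\gamma(t)$.
\end{proof}

By (i), restrictions and concatenations of calibrated curves are calibrated, and calibrated rays are minimal. The map $(q,p)(t)\mapsto(q,-p)(T-t)$ sends the rays of $H$ to those of $H(T-t,x,-p)$ and preserves the action. So the lemma has a \emph{reversed form}: from every $(t,z)$ starts a ray calibrated by $U^-$ on $[t,T]$, whose final datum lies in the closure of the graph of $D^+W$. If $U^-(t)$ is differentiable at $z$, the ray with datum $(z,\nabla U^-(t,z))$ at time $t$ is of this kind. In particular, with $q$ ranging over rays,
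\begin{equation}\label{eq:rep}
S^{HJ}_TU_o(x)=\min_{q(T)=x}\bigl(U_o(q(0))+\cA(q)\bigr),\qquad
U_o^*(y)=\max_{q(0)=y}\bigl(W(q(T))-\cA(q)\bigr).
\end{equation}
The second formula is the definition of $U_o^*$ in~\cite{CPS}.

\begin{proof}[Proof of Theorem~\ref{th:design}]
By~\eqref{eq:rep}, the inequalities $S^{HJ}_TU_o\ge W$ and $U_o\ge U_o^*$ are equivalent, since each says that $U_o(q(0))+\cA(q)\ge W(q(T))$ for all rays.

Let $U_o\in I^{HJ}_T(W)$ and $x\in\cD_W$. Then $U_o\ge U_o^*$ and, by Lemma~\ref{lem:LO}(ii),
\[
U_o^*(\pi_w(x))\le U_o(\pi_w(x))=W(x)-A(x,w(x))\le U_o^*(\pi_w(x)).
\]
This proves (2)$\Rightarrow$(3) and, by continuity, that $U_o=U_o^*$ on $\overline{\pi_w(\cD_W)}$.

Conversely, assume (3) and let $U_o\ge U_o^*$ with equality on $\pi_w(\cD_W)$. For a.e.\ $x$,
\[
W(x)\le S^{HJ}_TU_o(x)\le U_o(\pi_w(x))+A(x,w(x))=W(x).
\]
Hence $U_o\in I^{HJ}_T(W)$. The choice $U_o=U_o^*$ gives (1), which implies (2).
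\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:param}}\label{ss:main}

Here and in \S\,\ref{ss:dich}, $n=1$. We often use this consequence of (B):
\begin{equation}\label{eq:sign}
\text{if }k>\rho(R)\text{ and a ray has }p=\pm k\text{ at some time, then }\pm p>R\text{ on }[0,T].
\end{equation}

\begin{lemma}\label{lem:ode}
\begin{enumerate}[\rm(i)]
\item Let $a\ge\tilde a$ be continuous on $[s,t]$, and let $\dot\gamma=\partial_pH(\cdot,\gamma,a)$, $\dot{\tilde\gamma}=\partial_pH(\cdot,\tilde\gamma,\tilde a)$ there. If $\gamma(s)>\tilde\gamma(s)$, then $\gamma(t)>\tilde\gamma(t)$.
\item Let $(q,p)$ and $(q,\tilde p)$ be rays with the same first component. Any ray that at some time $t$ passes through $q(t)$, with momentum between $\tilde p(t)$ and $p(t)$, also has first component $q$.
\item If $Y(x,\cdot)$ is constant on an interval, so is $A(x,\cdot)$.
\end{enumerate}
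\end{lemma}

\begin{proof}
(i) By (C) and (R), $\frac{\mathrm d}{\mathrm dt}(\gamma-\tilde\gamma)\ge-C|\gamma-\tilde\gamma|$.

(ii) A solution of the scalar equation $\dot r=-\partial_xH(t,q(t),r)$ that lies between $\tilde p$ and $p$ at one time does so at all times. Since $\partial_pH$ is monotone in $p$, we get $\partial_pH(t,q,r)=\dot q$. So $(q,r)$ is a ray.

(iii) Take two rays with the same end points. Denote their differences by $\delta$ and their averages by a bar. An integration by parts gives
\[
\delta\cA=\int_0^T\bigl(\overline{\partial_pH}\,\delta p+\overline{\partial_xH}\,\delta q-\delta H\bigr)\dd t .
\]
By (R), the integrand is $O(|\delta q|^2+|\delta p|^2)=O(|\delta p(T)|^2)$. Hence $A(x,\cdot)$ has zero derivative on the interval.
\end{proof}

\begin{lemma}\label{lem:cone}
Fix $R>0$ and $k>\rho(R)$. Let $V^y$ be the solution with datum $k|\cdot-y|$.
\begin{enumerate}[\rm(i)]
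\item If $v=\partial_xV^y(T,x)$ exists, then $Y(x,v)>y$ implies $v>R$, and $Y(x,v)<y$ implies $v<-R$.
\item Suppose that a ray with $|p|\le R$ joins $y$ to $x$. Then a minimal ray with $|p|\le\rho(k)$ joins $y$ to $x$, and all minimal rays joining $y$ to $x$ are calibrated by $V^y$.
\end{enumerate}
Moreover, $\cM_T$ is closed.
\end{lemma}

\begin{proof}
Let $(q,p)$ be a ray ending at $x$ given by Lemma~\ref{lem:LO}(ii) for $V^y$. If $q(0)>y$, then $p(0)=k$, so $p>R$ by~\eqref{eq:sign}. Likewise $p<-R$ if $q(0)<y$. This proves (i). In the situation of (ii), both cases contradict Lemma~\ref{lem:ode}(i), because $q$ and the given ray end at the same point. So $q(0)=y$, $|p(0)|\le k$, and $V^y(T,x)=\cA(q)$ is the least action of a ray joining $y$ to $x$. This proves (ii).

Thus a ray with $|p|\le R$ is minimal if and only if $\cA(q)=V^{q(0)}(T,q(T))$. This is a closed condition, since $|V^y-V^{y'}|\le k|y-y'|$.
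\end{proof}

The next two lemmas are versions of the classical noncrossing property of minimizers. The usual proof cuts a corner, but without strict convexity there may be no corner to cut.

\begin{lemma}\label{lem:cross}
Let $\gamma_1,\gamma_2$ be calibrated on $[0,T]$ by the same solution $U$, and let $\gamma_1(\tau)=\gamma_2(\tau)$. Then they coincide on $[0,\tau]$ or on $[\tau,T]$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_1(t)\neq\gamma_2(t)$ for some $t>\tau$. Choose $z$ strictly between these points where $U(t)$ is differentiable. By Lemma~\ref{lem:LO}(iii), exactly one calibrated curve $q$ on $[0,t]$ ends at $z$. It meets one of the two curves, say $\gamma_1$, at a time $\sigma\in[\tau,t\mathclose[$. For $i=1,2$, follow $\gamma_i$ on $[0,\tau]$, then $\gamma_1$ on $[\tau,\sigma]$, then $q$ on $[\sigma,t]$. Both resulting curves are calibrated and end at $z$, so both equal $q$. Hence $\gamma_1=\gamma_2$ on $[0,\tau]$.
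\end{proof}

\begin{lemma}\label{lem:order}
Let $(q,p)$ and $(\tilde q,\tilde p)$ be minimal rays.
\begin{enumerate}[\rm(i)]
\item If $q(T)=\tilde q(T)$ and $p(T)\ge\tilde p(T)$, then $q\le\tilde q$ on $[0,T]$.
\item If $q(0)=\tilde q(0)$ and $p(0)\ge\tilde p(0)$, then $q\ge\tilde q$ on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (ii) follows from (i) by reversing time, and in (i) we may assume $p(T)>\tilde p(T)$. By Lemma~\ref{lem:cone}, the rays are calibrated by solutions $V$ and $\tilde V$. Add a constant so that $V$ and $\tilde V$ agree at the common end point $(T,x)$. Let $U$ be the solution with datum $\min\{V(0),\tilde V(0)\}$. By~\eqref{eq:rep},
\[
U(T,x)=V(T,x)=V(0,q(0))+\cA(q)\ge U(0,q(0))+\cA(q).
\]
So $U$ calibrates $q$, and likewise $\tilde q$.

Suppose that $q(t_o)>\tilde q(t_o)$, and let $\tau$ be the first time after $t_o$ at which the curves meet. By Lemma~\ref{lem:cross}, $q=\tilde q$ on $[\tau,T]$. Distinct solutions of~\eqref{HS} never coincide, so $p>\tilde p$ on $[\tau,T]$, and hence on $[\tau-\delta,\tau]$ for a small $\delta>0$. Since $q(\tau-\delta)>\tilde q(\tau-\delta)$, Lemma~\ref{lem:ode}(i) gives $q(\tau)>\tilde q(\tau)$, a contradiction.
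\end{proof}

The following lemma turns monotonicity into a global inequality. Its model is the single crossing argument of mechanism design and of optimal transport on the line; see~\cite{Rochet}.

\begin{lemma}\label{lem:key}
Let $(s,w(s))\in\cM_T$ for a.e.\ $s$, and let $q$ be a minimal ray joining $y$ to $x$. Suppose that $\pi_w(s)\le y$ for a.e.\ $s<x$ and $\pi_w(s)\ge y$ for a.e.\ $s>x$. Then $U_o^*(y)=W(x)-\cA(q)$.
\end{lemma}

\begin{proof}
Let $R$ bound the momenta of $q$ and of the rays with final data $(s,w(s))$. Take $V^y$ as in Lemma~\ref{lem:cone} and set $v=\partial_xV^y(T)$. We claim that $w\le v$ a.e.\ on $\oo{x}{+\infty}$.

Let $s$ be a point where $w$ and $v$ are defined, $(s,w(s))\in\cM_T$, $\pi_w(s)\ge y$ and $w(s)>v(s)$. The ray with final datum $(s,v(s))$ is calibrated, hence minimal. By Lemma~\ref{lem:order}(i),
\[
y\le\pi_w(s)\le Y(s,v(s)).
\]
Since $v(s)<R$, Lemma~\ref{lem:cone}(i) forces equality throughout. Thus the rays with final data $(s,w(s))$ and $(s,v(s))$ both join $y$ to $s$, and both are calibrated by $V^y$. By Lemma~\ref{lem:LO}(iii) they have the same first component. Their momenta differ, so Lemma~\ref{lem:ode}(ii) gives a nontrivial interval of initial momenta whose rays join $y$ to $s$. Different points $s$ give disjoint intervals. Hence there are at most countably many such $s$, and the claim follows.

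Symmetrically, $w\ge v$ a.e.\ on $\oo{-\infty}{x}$. So $W-V^y(T)$ is largest at $x$. For any ray $\zeta$ starting at $y$, \eqref{eq:dom} and Lemma~\ref{lem:cone}(ii) give
\[
W(\zeta(T))-\cA(\zeta)\le W(\zeta(T))-V^y(T,\zeta(T))\le W(x)-V^y(T,x)=W(x)-\cA(q).
\]
We conclude by~\eqref{eq:rep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{(1)$\Rightarrow$(2).} For $x\in\cD_W$, the ray with final datum $(x,w(x))$ is calibrated by any solution reaching $W$, so it is minimal. If $x<x'$ and $\pi_w(x)>\pi_w(x')$, two such rays would meet while differing at both ends, against Lemma~\ref{lem:cross}. So $\pi_w$ is nondecreasing on the whole of $\cD_W$.

\smallskip
\textbf{(2)$\Rightarrow$(1).} For a.e.\ $x$, Lemma~\ref{lem:key} applies to the ray with final datum $(x,w(x))$. This gives condition (3) of Theorem~\ref{th:design}.

\smallskip
\textbf{(2)$\Rightarrow$(3).} This holds because $\cM_T$ is closed.

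\smallskip
\textbf{(3)$\Rightarrow$(2).} Let $\Omega$ be the set of those $x$ for which $\{x\}\times\Gamma_w(x)$ is disjoint from $\cM_T$. It is open, since $w$ is bounded and both $\cM_T$ and the graph of $\Gamma_w$ are closed. By (3), $w$ is continuous on $\Omega$, and $\{x\}\times\Gamma_w(x)\subset\cM_T$ for all $x\notin\Omega$. It suffices to prove that $\Omega$ is empty. Suppose that $\oo ab$ is a component of $\Omega$. There $W$ is $\Ck1$, and $\pi_w$ is continuous and nondecreasing.

\emph{Case 1: $\pi_w(a+)<\pi_w(b-)$.} Fix $y$ strictly between these values. Take $V^y$ as in Lemma~\ref{lem:cone}, with $R>\|w\|_\infty$, and set $v=\partial_xV^y(T)$. We claim that $v<w$ near $a$ in $\oo ab$, wherever $v$ is defined.

Otherwise there are $s_j\downarrow a$ with $v(s_j)\ge w(s_j)\ge-R$. Lemma~\ref{lem:cone}(i) gives $Y(s_j,v(s_j))\ge y$. Since $v$ is bounded, this forces $a>-\infty$. Along a subsequence, $w(s_j)\to p$ and $v(s_j)\to\tilde p\ge p$. We have $(a,p)\in\cM_T$ because $a\notin\Omega$, and $(a,\tilde p)\in\cM_T$ because $\cM_T$ is closed. But
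\[
Y(a,\tilde p)\ge y>\pi_w(a+)=Y(a,p),
\]
which contradicts Lemma~\ref{lem:order}(i). The claim follows, and in the same way $v>w$ near $b$.

Hence $W-V^y(T)$ has a local maximum at some $x\in\oo ab$. Then $w(x)\in D^-V^y(T,x)$, and Lemma~\ref{lem:LO}(ii) gives $(x,w(x))\in\cM_T$. This contradicts $x\in\Omega$.

\emph{Case 2: $\pi_w\equiv y$ on $\oo ab$.} Now $a$ and $b$ are finite. Let $r(s)$ be the initial momentum of the ray with final datum $(s,w(s))$. It is continuous and bounded on $\oo ab$. Let $r_a$ and $r_b$ be limit points of $r(s)$ as $s\downarrow a$ and $s\uparrow b$. The rays with initial data $(y,r_a)$ and $(y,r_b)$ end at $a$ and $b$, and they are minimal since $a,b\notin\Omega$.

By Lemma~\ref{lem:cone}(ii), a minimal ray joins $y$ to $(a+b)/2$. By Lemma~\ref{lem:order}(ii), its initial momentum lies in $\oo{r_a}{r_b}$, so it equals $r(s)$ for some $s\in\oo ab$. Hence $(s,w(s))\in\cM_T$, again a contradiction.
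\end{proof}

\begin{lemma}\label{lem:sel}
Let $\pi\colon\R\to\R$ be nondecreasing, and let $K>0$ be such that $Y(x,K)\le\pi(x)\le Y(x,-K)$ for all $x$. Then $\pi=\pi_w$ a.e.\ for some attainable $w$.
\end{lemma}

\begin{proof}
By the Intermediate Value Theorem and Lemma~\ref{lem:cone}(ii), there is $K'$ such that the compact set
\[
\{p\in[-K',K']:\ (x,p)\in\cM_T,\ Y(x,p)=\pi(x)\}
\]
is nonempty for every $x$. Let $w(x)$ be its maximum. For $|c|\le K'$, the set $\{w\ge c\}$ is the preimage under $x\mapsto(x,\pi(x))$ of the closed set $\{(x,Y(x,p)):(x,p)\in\cM_T,\ c\le p\le K'\}$. So $w$ is a bounded Borel function, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:param}]
The map takes values in the stated set by Theorem~\ref{th:main}. By~\eqref{eq:sign} and the growth of $\partial_pH$, we have $Y(x,\pm K)-x\to\mp\infty$ as $K\to+\infty$, uniformly in $x$. So Lemma~\ref{lem:sel} gives surjectivity.

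Let $w$ and $\tilde w$ be attainable with $\pi_w=\pi_{\tilde w}$ a.e. For a.e.\ $x$, the rays with final data $(x,w(x))$ and $(x,\tilde w(x))$ are minimal and have the same end points. A solution reaching $W$ calibrates the first, hence both. By Lemma~\ref{lem:LO}(iii) they have the same velocity at time $T$. Thus $w(x)=\tilde w(x)$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:dich} and~\ref{th:time}}\label{ss:dich}

A \emph{gap at $x$} is a component of the open set $\{p:(x,p)\notin\cM_T\}$.

\begin{lemma}\label{lem:gap}
Every gap at $x$ is a bounded interval $\oo{\bar p_2}{\bar p_1}$. The map $Y(x,\cdot)$ is not constant on it, but $Y(x,\bar p_1)=Y(x,\bar p_2)$. The minimal rays $(q_i,p_i)$ with final data $(x,\bar p_i)$ satisfy $q_1\le q_2$ and $q_1\not\equiv q_2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:LO}(ii) to the data $U_o(z)=\pm kz$ with $k$ large. By~\eqref{eq:sign}, we get minimal rays ending at $x$ with arbitrarily large momenta of both signs. So gaps are bounded.

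Lemma~\ref{lem:order}(i) gives $q_1\le q_2$. Any point strictly between $q_1(0)$ and $q_2(0)$ would be joined to $x$ by a ray, hence by a minimal ray. By Lemma~\ref{lem:order}(i), the final momentum of the latter would lie in the gap, which is absurd. So $q_1(0)=q_2(0)$.

If $Y(x,\cdot)$ were constant on the gap, all the corresponding rays would be minimal by Lemma~\ref{lem:ode}(iii). So it is not constant, and $q_1\not\equiv q_2$ by Lemma~\ref{lem:ode}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dich}]
Lemma~\ref{lem:gap} gives (1)$\Rightarrow$(2), Lemma~\ref{lem:order} gives (2)$\Rightarrow$(1), and Theorem~\ref{th:main} gives (2)$\Rightarrow$(3).

\smallskip
\textbf{(2)$\Rightarrow$(4).} Let $W$ be attainable and let $U$ be the solution with datum $U_o^*$, so that $U(T)=W$. Fix $(t,z)$ with $t<T$. Let $q$ be the ray through $(t,z)$ given by the reversed form of Lemma~\ref{lem:LO}, extended to $[0,T]$. Its final datum $(x,\bar p)$ lies in the closure of the graph of $D^+W$, so
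\[
\min\Gamma_w(x)\le\bar p\le\max\Gamma_w(x).
\]
For every $p\in\Gamma_w(x)$ we have $Y(x,p)\in[\pi_w(x-),\pi_w(x+)]$. By (1), the same holds for $\bar p$. Lemma~\ref{lem:key} now shows that $U$ calibrates $q$. Hence $U(t,z)=W(x)-\int_t^TL(\sigma,q,\dot q)\dd\sigma=U^-(t,z)$.

\smallskip
For the rest of the proof assume that (2) fails, and fix a gap at $x$ as in Lemma~\ref{lem:gap}.

\smallskip
\textbf{Failure of (3).} Choose $p'<p''$ in the gap with $Y(x,p')\ne Y(x,p'')$, and $y'$ strictly between these two values. Choose $\delta>0$ so small that, for $|s-x|\le\delta$, the segment $\{s\}\times[p',p'']$ misses $\cM_T$ and the equation $Y(s,p)=y'$ has a root in $[p',p'']$. Let $w(s)$ be the largest root; it is upper semicontinuous in $s$. Let $R$ bound the momenta of the corresponding rays, and let $k>\rho(R)$.

For $s<x-\delta$ let $w$ be the profile reached from the constant datum $k$. For $s>x+\delta$ let it be the profile reached from $-k$. On each of these half lines $\pi_w$ is nondecreasing. The rays from the left one have $p>R$, and those from the right one have $p<-R$. By Lemma~\ref{lem:ode}(i), $\pi_w\le y'$ on the left and $\pi_w\ge y'$ on the right. So $\pi_w$ is nondecreasing on $\R$. Yet $w$ is not attainable, by Theorem~\ref{th:main}.

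\smallskip
\textbf{The last assertion, and failure of (4).} Let $y=q_1(0)=q_2(0)$. Let $\Phi(s)$ be the value at time $0$ of the solution of
\[
\dot\gamma=\partial_pH\bigl(t,\gamma,p_1(t)\bigr),\qquad\gamma(T)=s .
\]
Then $\Phi$ is an increasing homeomorphism of $\R$ and $\Phi(x)=y$. For $K>\rho(\max|p_1|)$, \eqref{eq:sign} and Lemma~\ref{lem:ode}(i) give $Y(s,K)\le\Phi(s)\le Y(s,-K)$. By Lemma~\ref{lem:sel}, there is an attainable $w$ with $\pi_w=\Phi$ a.e. The range of $\pi_w$ is dense, so $I^{CL}_T(w)$ is a singleton by Theorem~\ref{th:design}. Let $U$ be the solution reaching $W$.

For a.e.\ $s$, a calibrated ray with uniformly bounded momentum joins $\Phi(s)$ to $s$. Letting $s\to x$ we find a calibrated ray joining $y$ to $x$. Hence the minimal rays $q_1$ and $q_2$ are both calibrated. By Lemma~\ref{lem:LO}(iii), $W$ is not differentiable at $x$, so $w$ is discontinuous there.

Suppose that $U$ is reversible. Choose $t$ and $z\in\oo{q_1(t)}{q_2(t)}$ such that $U(t)$ is differentiable at $z$. By Lemma~\ref{lem:LO}(ii) and its reversed form, the ray $\zeta$ with datum $(z,\partial_xU(t,z))$ at time $t$ is calibrated on $[0,t]$ and on $[t,T]$. So it is minimal. It meets $q_1$ or $q_2$ after time $t$, hence it ends at $x$ by Lemma~\ref{lem:cross}. Its final momentum is outside the gap, so Lemma~\ref{lem:order}(i) gives $\zeta\le q_1$ or $\zeta\ge q_2$. This contradicts the choice of $z$.
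\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:time}]
The energy $H$ is constant along rays. So (B) holds, with $\rho$ independent of $T$. The function $m$ is bounded and continuous.

\smallskip
\textbf{(i).} Minimal rays are calibrated, so their restrictions are minimal. Hence the set of those $T$ for which $\cM_T=\R^2$ contains $\mathopen]0,T]$ whenever it contains $T$. It is closed in $\oo0{+\infty}$, by condition (1) of Theorem~\ref{th:dich}. It remains to see that it contains small times.

For $E>\sup m$, the equation $H(x,p)=E$ has exactly two roots $P_\pm(x)$. They are bounded and, since $\partial_pH\neq0$ there, of class $\Ck1$. A ray of energy $E$ stays on one of the two branches, so it is calibrated by one of the classical solutions $\int_0^xP_\pm-Et$. Thus all rays with final datum in the closure of a gap have energy at most $\sup m$. They lie in a strip $\{|p|\le R_o\}$ independent of $T$.

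Let $C$ be a Lipschitz constant of the vector field in~\eqref{HS} on this strip, and let $e^{CT}<2$. Two such rays ending at the same point satisfy $|\delta p(t)-\delta p(T)|\le(e^{CT}-1)|\delta p(T)|$, where $\delta p$ is the difference of their momenta. So $\delta p$ keeps its sign. By Lemma~\ref{lem:ode}(i), $Y(x,\cdot)$ is nonincreasing on the closure of any gap. By Lemma~\ref{lem:gap}, there are no gaps.

\smallskip
\textbf{(ii).} Let $m$ be constant. By the above, rays with final datum in a gap have energy $m$. Then $\partial_pH=0$ along them, so $Y(x,\cdot)\equiv x$ on the gap. By Lemma~\ref{lem:gap} there are no gaps, for any $T$.

Conversely, let $T_*=+\infty$. Fix $\eps\in\mathopen]0,1]$ and a solution $(q,p)$ of~\eqref{HS} with energy $E\le\inf m+\eps$. Put $y=q(0)$. Below, $R$, $k$ and $C$ do not depend on $\eps$ or $T$. We have $|p|\le R$ and $H(q,p\pm\sqrt\eps)\ge H(q,p)-\eps$. By Taylor's formula, $|\dot q|=|\partial_pH(q,p)|\le C\sqrt\eps$.

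The ray is minimal on every $[0,T]$, so it is calibrated by the solution $V^y$ of Lemma~\ref{lem:cone}. This solution is $(\rho(k)+1)$-Lipschitz in $x$ and satisfies $\partial_tV^y\le-m(x)$ a.e. Hence, for any $x_1\in\R$,
\[
-(E+C\sqrt\eps)\,T\le\cA(q)=V^y(T,q(T))\le C|x_1-y|+C\sqrt\eps\,T-m(x_1)\,T .
\]
Divide by $T$, let $T\to+\infty$ and then $\eps\to0$. We get $m(x_1)\le\inf m$, so $m$ is constant.

\smallskip
\textbf{(iii).} We first show that $Y(x,\cdot)$ is injective. Extend two rays with the same end points to $[-\delta,T]$, where $\delta>0$ and $T+\delta<T_*$. They are still minimal, so they are ordered by Lemma~\ref{lem:order}(i). They touch at the interior time $0$, so they have the same velocity there. By strict convexity they coincide.

If $w$ is continuous, $\pi_w$ is onto. If $w$ is discontinuous at $x$, the interval $[\pi_w(x-),\pi_w(x+)]$ contains two distinct values $Y(x,p)$ with $p\in\Gamma_w(x)$. Since $\pi_w$ is nondecreasing on all of $\cD_W$, its range is then not dense. We conclude by Theorem~\ref{th:design}.
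\end{proof}

\subsection{Proof of Theorem~\ref{th:cvx}}\label{ss:cvx}

Let $\cL$ denote the Legendre transform. We use Hopf's formula~\cite{BE}: if $h$ is continuous and $U_o$ is convex and Lipschitz, the solution of $\partial_tU+h(\nabla U)=0$ is $U(t)=\cL(\cL U_o+th)$.

\begin{proof}[Proof of Theorem~\ref{th:cvx}]
\textbf{Step 1: the case $H=h$, $\tau=1$.} Let $K$ be a segment or a triangle on which $h$ is not convex. Functions on $K$ are extended by $+\infty$, and a bar denotes the convex envelope on $K$. The function $\phi=\bar h-h$ is nonpositive on $K$ and negative somewhere. Let $F(x)=\max_{p\in K}p\cdot x$ and $W=S^{HJ}_1F$. Solving backward amounts to replacing $h$ by $-h$, so Hopf's formula gives
\[
W=\cL\bar h,\qquad U_o^*=\cL\phi,\qquad S^{HJ}_1U_o^*=\cL(\bar\phi+h).
\]
In particular $U_o^*(0)=\max_K(-\phi)>0=F(0)$, although $F\in I^{HJ}_1(W)$.

Suppose in addition that
\begin{equation}\label{eq:K}
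h\ge\ell\text{ on }K,\text{ where }\ell\text{ is the affine function tangent to }h\text{ at some }p_o\in K .
\end{equation}
Then $\ell\le\bar h$, so $0\ge\phi(p)\ge\ell(p)-h(p)=o(|p-p_o|)$. A convex function with this property would vanish on $K$. So $\phi$ is not convex. On the other hand, $S^{HJ}_1U_o^*=W$ would imply $\bar\phi+h\ge\bar h=\phi+h$, that is, $\phi=\bar\phi$. Hence $S^{HJ}_1U_o^*\ne W$.

\smallskip
\textbf{Step 2: if $h$ is neither convex nor concave, \eqref{eq:K} can be achieved.} By (R), $\nabla h$ is locally Lipschitz, so the Hessian of $h$ exists and is symmetric a.e.

Suppose first that the Hessian $Q$ at some such point $p_o$ is indefinite. Choose $e,f$ with $Qe\cdot e=1$, $Qf\cdot f=-1$, $Qe\cdot f=0$. Let $K$ be the triangle with vertices $p_o$ and $p_o+\eps(2e\pm f)$. On $K-p_o$ we have $Qv\cdot v\ge c|v|^2$ with $c>0$ independent of $\eps$, so~\eqref{eq:K} holds for small $\eps$. Up to $o(\eps^2)$, the function $h-\ell$ equals $3\eps^2/2$ at the last two vertices and $2\eps^2$ at their midpoint. So $h$ is not convex on $K$.

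Otherwise, the Hessian is nonzero and positive semidefinite on a set $P$ of positive measure, and nonzero and negative semidefinite on a set $N$ of positive measure. By Fubini's theorem, for a.e.\ $(p,p')\in P\times N$ the vector $p-p'$ is in the kernel of neither Hessian. On the line through such $p$ and $p'$, $h$ is neither convex nor concave.

Consider the segments of this line on which $h$ is not affine. They form a connected set, since any two of them can be enlarged continuously to a common one. This set is the union of two nonempty open sets: the segments on which $h$ goes above its chord, and those on which it goes below. Hence some segment $K$ belongs to both. Then $h$ is not convex on $K$, and~\eqref{eq:K} holds at a point $p_o$ where $h$ minus its chord is smallest.

\smallskip
\textbf{Step 3: the general case.} Let $R$ be the Lipschitz constant of $F$. Replace $H$ by $\chi(p)H$, with a cutoff $\chi$ equal to $1$ for $|p|\le R+1$. For this Hamiltonian, forward and backward solutions exist~\cite{BCD}. By comparison with translates, their Lipschitz constant in $x$ grows at most at the rate $C=\sup|\partial_x(\chi H)|$.

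Start from the datum $\tau F((x-x_o)/\tau)$ and solve forward, backward and forward again on $[0,\tau]$. If $3C\tau\le1$, the three functions obtained are also solutions for $H$. The rescaling $U\mapsto\tau^{-1}U(\tau t,x_o+\tau x)$ turns them into equi-Lipschitz solutions on $[0,1]$ for $H(\tau t,x_o+\tau x,p)$. This Hamiltonian tends to $h(p)$ locally uniformly as $\tau\to0$. By stability and uniqueness, the three rescaled solutions converge locally uniformly to those of Step~1. Each conclusion of Step~1 is a strict inequality at one point, so it persists for all small $\tau$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:holder}}

\begin{proof}
Since $G$ is bounded and Lipschitz, the classical representation~\cite{BCD} reads
\[
S^{HJ}_TU_o(x)=\min_y\bigl(U_o(y)+c(y,x)\bigr),\qquad
c(y,x)=\min_{\gamma(0)=y,\ \gamma(T)=x}\int_0^T\Bigl(\frac{\dot\gamma^2}2+G(\gamma)\Bigr)\dd t\ \ge0 .
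\]
Put $d(x)=\int_0^{|x|}\sqrt{2G}$. Since $\alpha<1$, there is $\delta\in\mathopen]0,1]$ such that $\theta=\int_0^\delta(2G)^{-1/2}\le T/4$. We claim that
\begin{equation}\label{eq:split}
c(y,x)=d(y)+d(x)\qquad\text{for }|x|,|y|\le\delta .
\end{equation}
For the upper bound, travel from $y$ to $0$ at speed $\sqrt{2G}$, wait, and go on to $x$ in the same way. For the lower bound, take any $\gamma$ and let $\mu=\min G(\gamma)$. Then
\[
\frac{\dot\gamma^2}2+G(\gamma)\ge\mu+|\dot\gamma|\sqrt{2(G(\gamma)-\mu)},\qquad
\sqrt{2(G-\mu)_+}\ge\sqrt{2G}-\frac{2\mu}{\sqrt{2G}} .
\]
As $(G-\mu)_+$ vanishes on $[0,\min|\gamma|]$, the action of $\gamma$ is at least $d(y)+d(x)+\mu(T-4\theta)$. This proves~\eqref{eq:split}.

Let $F_\pm=k|\cdot\mp\delta/2|$. For $k$ large and $|x|\le\delta$, \eqref{eq:split} gives $S^{HJ}_TF_\pm(x)=d(\delta/2)+d(x)$, with $y=\pm\delta/2$ as the only minimizer. Also $S^{HJ}_TF_\pm\ge0$ on $\R$. Choose $E>0$ so large that
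\[
Z(x)=d(\delta/2)+1-\int_0^{|x|}\sqrt{2(E+G)}
\]
is negative for $|x|\ge\delta$. The function $Z(x)+E(T-t)$ is the minimum of two classical solutions, so $S^{HJ}_T(Z+ET)=Z$.

Hence the data $U_\pm=\min\{F_\pm,Z+ET\}$ reach the same profile $W=\min\{S^{HJ}_TF_\pm,Z\}$, and $W(0)=d(\delta/2)<Z(0)$. We have $U_\pm(y)+c(y,0)\ge W(0)$, with equality only at $y=\pm\delta/2$. The two equalities never hold at the same $y$. So the solution with datum $(U_++U_-)/2$ exceeds $W(0)$ at $(T,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:local}}\label{ss:local}

\begin{proof}
Replacing $H$ by $TH$, we may take $T=1$. Rays are segments, the action from $y$ to $x$ is $L(x-y)$, and $L$ is $\Ck2$ and superlinear. By~\eqref{eq:rep} and Theorem~\ref{th:design}, a Lipschitz $W$ is attainable if and only if it is an infimum of functions $L(\cdot-y)+\mathrm{const}$. In that case, a.e.\ $x$ is a global maximum point of $W-L(\cdot-\pi_w(x))$.

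If $H$ is quadratic, attainability therefore means that $W-L$ is concave, which is a local property; see~\cite{EZ}.

For the converse, assume that locally attainable profiles are attainable. Put
\[
B(p)=\bigl(D^2H(p)\bigr)^{-1},\qquad f_p(x)=L\bigl(x+\nabla H(p)\bigr)-L\bigl(\nabla H(p)\bigr).
\]
Then $f_p(x)\ge p\cdot x$ and $f_p(x)=p\cdot x+\frac12B(p)x\cdot x+o(|x|^2)$. By the first property, affine functions, and hence concave Lipschitz functions, are attainable.

\smallskip
\textbf{Step 1: for $\xi\neq0$, the function $a(p)=B(p)\xi\cdot\xi$ is constant on each hyperplane orthogonal to $\xi$.} Since $a>0$, it suffices to prove that $a$ is concave on such a hyperplane. This is the condition of~\cite{MTW}, and we argue in the spirit of~\cite{Loeper}. If concavity fails, continuity gives affinely independent points $p_1,\dots,p_n$ in the hyperplane and a convex combination $p=\sum\lambda_jp_j$, with all $\lambda_j>0$, such that
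\[
\kappa=\sum\lambda_ja(p_j)-a(p)>0 .
\]
Choose $z\perp\xi$ such that $a(p_j)-a(p)+(p_j-p)\cdot z=\kappa$ for all $j$. Along $x(s)=s\xi+\frac{s^2}2z$ we have $f_{p_j}-f_p=\frac\kappa2s^2+o(s^2)$.

On $\xi^\perp$, instead, $\min_j(p_j-p)\cdot x\le-c|x|$ with $c>0$. So there is $\delta>0$ such that $\min_jf_{p_j}\le f_p$ on $\xi^\perp\cap\{|x|\le\delta\}$. Define
\[
W_0(x)=\min\bigl\{f_{p_1}(x),\dots,f_{p_n}(x),\ p\cdot x+\delta-|x|\bigr\}.
\]
Then $W_0\le f_p$ on $\xi^\perp$. Moreover, for suitably small $s,\eps>0$, we have $W_0>f_p+\eps$ at both points $x(\pm s)$. The functions $W_0$ and $W_1=\min\{W_0,f_p+\eps\}$ are Lipschitz and attainable, and they agree near $\xi^\perp$.

Let $W=W_1$ where $x\cdot\xi\ge0$ and $W=W_0$ elsewhere. This profile is locally attainable. Near $x(s)$ we have $W=f_p+\eps$ and $\pi_w=-\nabla H(p)$. If $W$ were attainable, the maximum of $W-f_p$ would thus be $\eps$. But $W-f_p>\eps$ at $x(-s)$. This contradiction proves Step~1.

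\smallskip
\textbf{Step 2: $B$ is constant.} By Step~1, for $p\ne0$ the quadratic form of $B(p)-B(0)$ vanishes on $p^\perp$. So there is $\beta(p)\in\R^n$ such that
\[
\bigl(B(p)-B(0)\bigr)\xi\cdot\xi=(p\cdot\xi)\,(\beta(p)\cdot\xi)\qquad\text{for all }\xi .
\]
Let $p,p'$ be linearly independent. Step~1, applied to all $\xi\perp p-p'$, shows that $\beta(p)-\beta(p')=\lambda(p,p')(p-p')$ for a scalar $\lambda(p,p')$. Summing around a nondegenerate triangle, we see that $\lambda$ takes the same value on its three sides. Any two pairs are linked by a chain of such triangles with generic vertices, so $\lambda$ is constant. Therefore, for some $b\in\R^n$,
\[
B(p)\xi\cdot\xi=B(0)\xi\cdot\xi+(p\cdot\xi)(b\cdot\xi)+\lambda\,(p\cdot\xi)^2 .
\]
Positivity gives $\lambda\ge0$, and also $b=0$ if $\lambda=0$.

Suppose that $\lambda>0$, and put $p_o=-b/(2\lambda)$. Then $B(p_o+se)\xi\cdot\xi\ge\lambda s^2(e\cdot\xi)^2$ for any unit vector $e$. The choice $\xi=D^2H(p_o+se)\,e$ yields
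\[
\frac{\mathrm d^2}{\mathrm ds^2}H(p_o+se)=e\cdot\xi\le\frac1{\lambda s^2}.
\]
So $H$ grows at most linearly along this line, against superlinearity. Hence $\lambda=0$, $b=0$, and $D^2H$ is constant.
\end{proof}

\end{document}
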